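\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\D}{{\bf D}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Estimates for fluid interfaces]{A short proof of the a priori
estimates for fluid interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimates of Shatah and Zeng for two ideal
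fluids separated by an interface with surface tension. These bound the
velocity in $H^{\frac32k}$ and the interface in $H^{\frac32k+1}$ for a
short time. The normal velocity of the interface solves a linear system
whose generator is skew-symmetric up to a bounded error, and the higher
order energies come from the powers of this generator. No symbolic calculus
for Dirichlet--Neumann operators is needed, and the Kelvin--Helmholtz terms
are handled by a single Rellich identity.
\end{abstract}
\maketitle

\section{Introduction}

Consider two incompressible, inviscid fluids in $\RR^n$, $n\ge2$, with
constant densities $\rho_\pm>0$. At time $t$ they fill connected open sets
$\Omega_t^\pm$, of which $\Omega_t^+$ is bounded, and they meet along a
closed hypersurface $S_t$. Write $N=N_+=-N_-$ for the unit normal pointing
out of $\Omega_t^+$, and $\kappa$ for the sum of the principal curvatures,
positive for a ball. The velocity $v$ and the pressure $p$, with
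restrictions $v_\pm$ and $p_\pm$ to $\Omega_t^\pm$, obey
\begin{equation}\tag{E}
\rho\,(v_t+\nabla_vv)=-\nabla p,\qquad \nabla\cdot v=0
\qquad\text{in }\RR^n\smallsetminus S_t .
\end{equation}
The interface moves with both fluids and carries unit surface tension:
\begin{equation}\tag{BC}
\D_{t_\pm}=\p_t+v_\pm\cdot\nabla\ \text{ is tangent to }\bigcup_tS_t,
\qquad p_+-p_-=\kappa\ \text{ on }S_t .
\end{equation}

Fix an integer $k$ with $s=\frac32k>\frac n2+1$. Shatah and Zeng \cite{SZ2}
introduced an energy $E$ that controls $v$ in $H^s$ and $S_t$ in $H^{s+1}$,
and proved that it stays bounded for a time determined by the size of the
data. We give a simpler proof of their theorem, for the same $n$, $k$ and
$E$. It yields the sharper conclusion $|E(t)-E(0)|\le Ct^{1/6}$, and it
does not require the solution to be smoother than the norms being
estimated.

Without surface tension the problem is ill-posed because of the
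Kelvin--Helmholtz instability. With it, irrotational flows were treated by
Ambrose \cite{Am} and by Ambrose and Masmoudi \cite{AM}. The proof in
\cite{SZ2}, which allows vorticity, differentiates $E$ along the flow. It
rests on a calculus developed in \cite{SZ1}: commutators of the material
derivative with the Dirichlet--Neumann operators $\CN_\pm$ and with
$\Delta_{S_t}$, the approximation of $\CN_\pm$ by $(-\Delta_{S_t})^{1/2}$
up to order zero, and Simons' identity. Terms that lose half a derivative
are then cancelled by an additional energy. This geometric method also
underlies the existence theory in \cite{SZ3} and the work of Pusateri
\cite{Pu} and of Liu and Xin \cite{LX}.

There are two other lines of proof. Cheng, Coutand and Shkoller \cite{CCS}
treat $n=3$, $k=2$ in a bounded container, by combining estimates for time,
tangential and mixed derivatives. For interfaces that are graphs, Lannes
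\cite{La1}, in the irrotational case, and Li and Li \cite{LL} use symbolic
or paradifferential expansions.

Our argument differentiates the equation of the interface once in time. The
normal velocity $h$ then solves, up to harmless errors,
\[
\sum_\pm\rho_\pm\CP_\pm\bigl(h_{tt}+2X_\pm h_t+X_\pm^2h\bigr)+\CL h=0 .
\]
Here $\CP_\pm$ are Neumann--Dirichlet operators, $X_\pm$ are derivatives
along the two tangential velocities, and $\CL$ is elliptic of second order.
This is the operator form of the classical dispersion relation of a vortex
sheet. We write it as $w_t=Jw$ and apply $J^{k-1}$. Since $J$ commutes with
itself, the only errors come from $J_t$, which has the same order as $J$.
The transport and Kelvin--Helmholtz terms are part of $J$, so they are
never commuted with anything at high order, and $\CP_+$ is never compared
with $\CP_-$. What is left is the basic energy estimate, which follows from
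Rellich's identity. Apart from this we use only standard product, elliptic
and transport estimates.

These ingredients have a history. Commuting an evolution equation with its
own generator is Kato's device \cite{Ka}. Powers of the capillary part of
$J$ define the energies of \cite{SZ1,SZ2}, and the linearized operator is
computed there. Abstract evolution equations for a capillary boundary
appear in \cite{BG,DE}. Time derivatives are used to obtain regularity in
\cite{Sc,CS,CCS,RT,La1}. The identity goes back to Rellich \cite{Re}; for
its analogue in water waves, and for flattening maps like ours, see
\cite{La2}. Averaging in time to justify an energy identity is classical
\cite{LM}. The contribution here is to use the whole two-fluid generator as
the commuting operator, which makes the calculus described above
unnecessary.

Section 2 sets up coordinates and estimates the pressure. Section 3 derives
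the linear system and its basic energy. Section 4 states and proves the
theorem.

\medskip
\noindent{\bf Notation.} Since $2s$ is an integer and $k\ge2$, we have
$s\ge3$ and $s-2\ge\frac{n-1}2$. The norm of $H^\sigma(\Omega)$ is the
least $H^\sigma(\RR^n)$ norm of an extension. Norms of functions on
$\RR^n\smallsetminus S_t$ are taken on each side separately. In dimension
$d$ we use freely the product rule
\begin{equation}\label{E:prod}
H^a\cdot H^b\subset H^c\qquad\text{if }\ a+b>0,\quad c\le\min(a,b),\quad
c<a+b-\tfrac d2,
\end{equation}
and the fact that smooth functions act on $H^\sigma$ for $\sigma>\frac d2$.

The harmonic extension $\CH_\pm f$ minimizes the Dirichlet integral in
$\Omega_t^\pm$ among all functions with trace $f$. The operators
$\CN_\pm=\nabla_{N_\pm}\CH_\pm$ annihilate constants, and their values have
mean zero. Working modulo constants, set
$\bar\CN=(\rho_+\CN_+^{-1}+\rho_-\CN_-^{-1})^{-1}$. We write
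$v^\perp=v_\pm\cdot N$ and $\omega=Dv-(Dv)^*$.

A \emph{solution} on $[0,T)$ satisfies (E) and (BC), has extensions of
$v_\pm$ in $C^0_tH^s(\RR^n)$, and has $S_t\in H^{s+1}$ and
$\nabla p\in L^2$ with norms bounded on compact time intervals.

\section{Estimating the pressure}

\noindent{\bf Coordinates.} Choose a smooth vector field transversal to
$S_0$, and a smooth hypersurface $\Gamma$ close to $S_0$ in $C^1$, with
surface measure $\mu$. The flow of the field gives coordinates
$(y,r)\in\Gamma\times(-r_0,r_0)$ near $\Gamma$, with $r$ increasing
outwards. We reparametrize each flow line so that $dx=d\mu(y)\,dr$. The
width $r_0$ does not shrink as $\Gamma$ approaches $S_0$, so we may assume
that $S_0=\{r=\eta_0(y)\}$ with $|\eta_0|\le r_0/8$.

As long as $S_t$ is a graph $\{r=\eta(t,y)\}$, we regard functions on $S_t$
as functions of $y$. We write $|\cdot|_\sigma$ for the norm of
$H^\sigma=H^\sigma(\Gamma)$, and $H_0^\sigma$ for the subspace with mean
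zero. The pairing $\la\cdot,\cdot\ra$, adjoints and $\dv$ refer to $\mu$.
Until the last step of the paper we work on a time interval $[0,T')$ on
which
\begin{gather}
|\eta|_{L^\infty}\le r_0/4,\qquad
|\eta|_{s+\frac12}\le|\eta_0|_{s+\frac12}+1,\label{E:H0}\\
|\eta|_{s+1}+|v|_{H^s}\le A.\label{E:H1}
\end{gather}
Constants $C_0$ depend only on $n$, $k$, $\rho_\pm$ and $S_0$. Constants
$C$ may also depend on $A$. The words \emph{bounded} and \emph{Lipschitz}
(in $t$) mean with a constant $C$, and $O(H^\sigma)$ denotes a function
bounded in $H^\sigma$. Time derivatives of Lipschitz functions and
operators are taken weakly, for almost every $t$.

Let $\varphi=r-\eta(t,y)$, and let $\gamma=|\nabla\varphi|$ on $S_t$. Then
$\gamma$ is a smooth function of $(y,\eta,\nabla\eta)$, and
$dS=\gamma\,d\mu$ by the coarea formula. By (BC),
\begin{equation}\label{E:h}
h:=\eta_t=\nabla\varphi\cdot v_\pm=\gamma v^\perp=O(H^{s-\frac12}),
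\end{equation}
and $h$ has mean zero because $\nabla\cdot v_+=0$. Interpolation with
\eqref{E:H1} gives
\begin{equation}\label{E:holder}
|\eta(t)-\eta(t')|_{s+\frac12}\le C|t-t'|^{1/3}.
\end{equation}

To flatten the interface, take $\chi\in C_c^\infty(-r_0,r_0)$ with
$0\le\chi\le1$, $\chi(0)=1$ and $|\chi'|\le2/r_0$. Put
\[
\Phi(y,r)=\bigl(y,\ r+\chi(r)e^{\epsilon r^2\Delta_\Gamma}\eta(y)\bigr),
\]
extended by the identity. By the maximum principle, the $r$-derivative of
the second component is at least
$\frac12-2\epsilon r_0|\Delta_\Gamma\eta|_{L^\infty}$. This is at least
$\frac14$ if $\epsilon=\epsilon(S_0)$ is small. So $\Phi$ is a
diffeomorphism of $\RR^n$ taking $\Gamma$ to $S_t$, and it is half a
derivative smoother than $\eta$. It turns the Dirichlet integral into
$\int a\nabla u\cdot\nabla u$, and $\gamma\nabla_N$ into the conormal
derivative $\p_a$ on $\Gamma$. The matrix $a$ is uniformly positive, equals
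$I$ outside the collar, and satisfies
\begin{equation}\label{E:a}
|a-I|_{H^s}\le C_0,\qquad |a-I|_{H^{s+\frac12}}+|a_t|_{H^{s-1}}\le C.
\end{equation}

\medskip
\noindent{\bf Elliptic estimates.} We need the usual regularity theorem for
the Dirichlet, Neumann and transmission problems.

\begin{lemma}\label{L:ell}
Let $1\le\sigma\le s$ and $\nabla u\in L^2$. Then
\[
|\nabla u|_{H^\sigma}\le C\bigl(|\nabla\cdot(a\nabla u)|_{H^{\sigma-1}}
+|\nabla u|_{L^2}+b\bigr).
\]
If $u$ is defined on one side of $\Gamma$, then $b$ is either
$|u|_{\sigma+\frac12}$ or $|\p_au|_{\sigma-\frac12}$. If it is defined on
both sides, then
\[
b=|u_+-u_-|_{\sigma+\frac12}
+|\rho_+^{-1}\p_au_+-\rho_-^{-1}\p_au_-|_{\sigma-\frac12}.
\]
For $\sigma\le s-1$ the constant is $C_0$.
\end{lemma}

\begin{proof}
The case $\sigma=1$ is the classical $H^2$ estimate for Lipschitz
coefficients, proved by tangential difference quotients; see
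\cite[Chapter 4]{Mc}. For larger integers we use induction. Let $Z$ be a
smooth, compactly supported field tangent to $\Gamma$. Then $Zu$ solves a
problem of the same type. Its data consist of at most one derivative of the
old data, and of the divergence and normal trace of $a_Z\nabla u$, where
$a_Z$ is as regular as $\nabla a$. By \eqref{E:prod} and \eqref{E:a},
multiplication by $a_Z$ is bounded on $H^{\sigma-1}$ for
$\sigma\le s+\frac12$, with constant $C_0$ for $\sigma\le s$. This bounds
$\nabla Zu$ in $H^{\sigma-1}$, and the equation gives the remaining normal
derivative. Far from $\Gamma$ we have $a=I$ and use the Fourier transform.

For other $\sigma$, interpolate the solution operator of
$1-\nabla\cdot a\nabla$ between consecutive integers, and apply it to a
cutoff of $u$. The integers needed are in the range just treated, since
$2s$ is an integer.
\end{proof}

The same argument works on $\Gamma$, with no boundary and with a large
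constant in place of $1$. If $\alpha$ is a uniformly positive tensor with
$|\alpha|_{s-\frac12}\le C_0$, it gives
\begin{equation}\label{E:ellG}
|f|_{\sigma+2}\le C_0\bigl(|\alpha:\nabla^2f|_\sigma+|f|_1\bigr),
\qquad 0\le\sigma\le s-1 .
\end{equation}

For $g\in H_0^{-1/2}$ let $u_\pm$ solve the Neumann problem
\begin{equation}\label{E:neu}
\int_{\Omega_t^\pm}\nabla u_\pm\cdot\nabla\phi\,dx=\la g,\phi\ra
\qquad\text{whenever }\nabla\phi\in L^2(\Omega_t^\pm).
\end{equation}
Let $\CP_\pm g$ be the trace of $u_\pm$, normalized to have mean zero. Thus
$\CP_\pm=(\gamma\CN_\pm)^{-1}$ modulo constants. Put
\[
M=\rho_+\CP_++\rho_-\CP_-,\qquad\text{so that}\qquad M^{-1}=\gamma\bar\CN .
\]
These operators are symmetric, and we let them vanish on constants.

\begin{lemma}\label{L:P}
For $|\sigma|\le s$, the operators
$\CP_\pm:H^{\sigma-\frac12}\to H^{\sigma+\frac12}$ and
$M^{-1}:H^{\sigma+\frac12}\to H^{\sigma-\frac12}$ are bounded. For
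$|\sigma|\le s-1$ they are Lipschitz, and their norms are at most $C_0$.
\end{lemma}

\begin{proof}
By duality and interpolation it suffices to treat $\sigma=0$ and
$\sigma\ge1$. The bounds for $\sigma=0$ hold because
$\la\CP_\pm g,g\ra=\int|\nabla u_\pm|^2$ is comparable to $|g|_{-1/2}^2$.
For $\sigma\ge1$, apply the Neumann estimate to $u_\pm$. Then apply the
transmission estimate to the pair $(\rho_+u_+,-\rho_-u_-)$, which has jump
$Mg$ and weighted conormal derivative $g$ on both sides.

Let $u$ and $u'$ be the flattened solutions of \eqref{E:neu} with the same
$g$ at times $t$ and $t'$. Then
\[
\int a\nabla(u-u')\cdot\nabla\phi=\int(a'-a)\nabla u'\cdot\nabla\phi .
\]
By \eqref{E:a}, $|(a'-a)\nabla u'|_{H^\sigma}\le
C|t-t'|\,|g|_{\sigma-\frac12}$ when $\sigma\le s-1$. So the same estimates
show that $\CP_\pm$ is Lipschitz. Finally,
$M^{-1}-M'^{-1}=M^{-1}(M'-M)M'^{-1}$.
\end{proof}

\noindent{\bf The pressure.} We need two facts about $p$.

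\begin{lemma}\label{L:p}
We have $|\nabla p|_{H^{s-\frac32}}\le C$, and on $S_t$
\begin{equation}\label{E:p}
\gamma\nabla_Np_\pm=\pm\gamma\CN_\pm(p_\pm|_{S_t})+O(H^{s-\frac12}).
\end{equation}
\end{lemma}

\begin{proof}
The normal components of $v_\pm$ agree, so $\int v\cdot\nabla\phi\,dx=0$
for $\phi\in C_c^\infty(\RR^n)$. Differentiating in time and using (E), we
get
\[
\int_{\RR^n\smallsetminus S_t}(\rho^{-1}\nabla p+\nabla_vv)\cdot\nabla\phi\,dx
=\int_{S_t}v^\perp(v_+-v_-)\cdot\nabla\phi\,dS .
\]
The field $v^\perp(v_+-v_-)$ is tangential, and its surface divergence is
$O(H^{s-\frac32})$ with mean zero. After an integration by parts on $S_t$,
the identity therefore extends by density to all $\phi$ with
$\nabla\phi\in L^2(\RR^n)$. Taking $\phi=p_+-\CH_+\kappa$ in $\Omega_t^+$
and $\phi=p_-$ in $\Omega_t^-$ bounds $\nabla p$ in $L^2$.

The identity also shows that $-\Delta p=\rho\tr(Dv)^2=O(H^{s-1})$, and that
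the jump of $\rho^{-1}\nabla_Np$ is $O(H^{s-\frac32})$. The jump of $p$ is
$\kappa=O(H^{s-1})$. The transmission estimate with $\sigma=s-\frac32$ now
gives the first claim. For the second, apply the Dirichlet estimate with
$\sigma=s$ to $p_\pm-\CH_\pm(p_\pm|_{S_t})$, whose Dirichlet integral is at
most that of $p_\pm$.
\end{proof}

By (E) and this lemma, $v\circ\Phi$ is Lipschitz in $H^{s-\frac32}$. Let
$U_\pm$ be the $y$-component of $v_\pm|_{S_t}$, a vector field on $\Gamma$,
and let $X_\pm=U_\pm\cdot\nabla$. Taking traces,
\begin{equation}\label{E:U}
h\text{ and }U_\pm\text{ are bounded in }H^{s-\frac12}
\text{ and Lipschitz in }H^{s-2}.
\end{equation}

\section{The linearized system and its energy}

\subsection{The equation of the interface}

We express the curvature and the acceleration of $S_t$ in terms of $\eta$.

\medskip
\noindent{\bf Computing $\kappa_t$.} Write $\gamma=\gamma(y,r,q)$,
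evaluated at $r=\eta$, $q=\nabla\eta$, and set
\[
\alpha=\gamma_{qq},\qquad \CL f=-\dv(\alpha\nabla f).
\]
Since $dx=d\mu\,dr$, the first variation of the area $\int\gamma\,d\mu$ is
$\int\kappa\,\delta\eta\,d\mu$. Hence
\begin{equation}\label{E:kappa}
\kappa=\gamma_r-\dv\gamma_q=-\alpha:\nabla^2\eta+\beta(y,\eta,\nabla\eta)
\end{equation}
with $\beta$ smooth, and
\begin{equation}\label{E:kt}
\kappa_t=\CL h+(\gamma_{rr}-\dv\gamma_{rq})h=\CL h+O(H^{s-1}).
\end{equation}
The function $\gamma$ is the Euclidean length of $\nabla r-q_i\nabla y^i$.
The formula for the Hessian of the length gives
$\alpha(\nabla f,\nabla f)=\gamma^{-1}|\nabla^\top f|^2$, where
$\nabla^\top$ is the gradient on $S_t$. So $\alpha$ is positive and
$\Delta_{S_t}=\gamma^{-1}\dv(\gamma^2\alpha\nabla\,\cdot\,)$. Expanding, we
obtain
\begin{equation}\label{E:Lhat}
\hat\CL f:=-\Delta_{S_t}(f/\gamma)=\CL f-\frac{\CL\gamma}{\gamma}\,f,
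\qquad \frac{\CL\gamma}\gamma=O(H^{s-2}).
\end{equation}

\medskip
\noindent{\bf Computing $h_t$.} On $S_t$ the derivative $\D_{t_\pm}$ acts
as $\p_t+X_\pm$. Applying it to $\D_{t_\pm}\varphi=0$ gives
\[
\varphi_{tt}+2v_\pm\cdot\nabla\varphi_t+D^2\varphi(v_\pm,v_\pm)
+\nabla\varphi\cdot\D_{t_\pm}v_\pm=0 .
\]
Up to a smooth function of $(y,\eta,\nabla\eta,v_\pm)$, the third term is
$-\nabla^2\eta(U_\pm,U_\pm)$. Therefore
\[
\nabla\varphi\cdot\D_{t_\pm}v_\pm=h_t+b_\pm+O(H^{s-\frac12}),
\]
where
\[
b_\pm=2X_\pm h+\nabla^2\eta(U_\pm,U_\pm)=O(H^{s-\frac32}).
\]
By (E) and \eqref{E:p},
\[
\rho_\pm(h_t+b_\pm)=\mp\gamma\CN_\pm(p_\pm|_{S_t})+O(H^{s-\frac12}).
\]
Apply $\CP_\pm$, add the two equations, use $p_+-p_-=\kappa$, and apply
$M^{-1}$. The result is
\begin{equation}\label{E:ht}
h_t=\xi+O(H^{s-\frac12}),\qquad
\xi:=-M^{-1}\Bigl(\kappa+\sum_\pm\rho_\pm\CP_\pm b_\pm\Bigr).
\end{equation}
In particular
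\begin{equation}\label{E:xi}
\xi=O(H^{s-2}),\qquad \xi+M^{-1}\kappa=O(H^{s-\frac32}).
\end{equation}

\subsection{Linearization}

We now differentiate $\xi$. By \eqref{E:U}, \eqref{E:ht} and
\eqref{E:prod}, omitting the signs,
\begin{align*}
b_t&=2Xh_t+\nabla^2h(U,U)+2U_t\cdot\nabla h+2\nabla^2\eta(U_t,U)\\
&=2X\xi+X^2h+O(H^{s-2}).
\end{align*}
By Lemma \ref{L:P}, $M_t\xi$ and $(\CP_\pm)_tb_\pm$ are $O(H^{s-1})$.
Together with \eqref{E:kt} this gives
\begin{equation}\label{E:xit}
\xi_t=-M^{-1}(Kh+B\xi)+O(H^{s-2}),
\end{equation}
where
\[
K=\CL+\sum_\pm\rho_\pm\CP_\pm X_\pm^2,\qquad
B=2\sum_\pm\rho_\pm\CP_\pm X_\pm .
\]

Put $m=k-1\ge1$. For real $j$ let
\[
\CY^j=H_0^{1+\frac32j}\times H_0^{-\frac12+\frac32j},
\]
with norm $\|\cdot\|_j$, so that $\CY^m=H_0^{s-\frac12}\times H_0^{s-2}$.
The pair $w=(h,\xi)$ is bounded in $\CY^m$ and Lipschitz in $\CY^{m-1}$.
Equations \eqref{E:ht} and \eqref{E:xit} read
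\begin{equation}\label{E:sys}
w_t=Jw+O(\CY^m),\qquad J(f,g)=\bigl(g,\,-M^{-1}(Kf+Bg)\bigr).
\end{equation}
The natural energy of this system is the symmetric form
\[
Q\bigl((f,g),(f',g')\bigr)=\la Mg,g'\ra+\la\CL f,f'\ra
-\sum_\pm\rho_\pm\la\CP_\pm X_\pm f,X_\pm f'\ra .
\]
Its last term accounts for the Kelvin--Helmholtz instability. We will not
need $Q$ to be positive.

\begin{lemma}\label{L:J}
The operator $J:\CY^j\to\CY^{j-1}$ is bounded and Lipschitz for
$1\le j\le m$. The form $Q$ is bounded and Lipschitz on $\CY^0$. For
$z,z'\in\CY^1$,
\begin{equation}\label{E:skew}
|Q(Jz,z')+Q(z,Jz')|\le C\|z\|_0\|z'\|_0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:U} and \eqref{E:prod}, $X_\pm:H^\sigma\to H^{\sigma-1}$ is
bounded for $\frac12\le\sigma\le s-\frac12$, and
$X_\pm:H^\sigma\to H^{\sigma-\frac32}$ is Lipschitz for
$1\le\sigma\le s-\frac12$. In the latter range
$\CL:H^\sigma\to H^{\sigma-2}$ is Lipschitz, because $\alpha$ is Lipschitz
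in $H^{s-\frac32}$. So, by Lemma \ref{L:P}, the operators
$K:H^\sigma\to H^{\sigma-2}$ and $B:H^{\sigma-\frac32}\to H^{\sigma-2}$ are
bounded and Lipschitz for $\frac52\le\sigma\le s-\frac12$. Taking
$\sigma=1+\frac32j$ gives the claim about $J$. The case $\sigma=1$ of the
bounds on $X_\pm$ and $\CL$ gives the claim about $Q$.

Let $\CR_\pm=\CP_\pm X_\pm+X_\pm^*\CP_\pm$. For $z=(f,g)$ and $z'=(f',g')$
the terms with $\CL$ cancel, and
\[
Q(Jz,z')+Q(z,Jz')=-\sum_\pm\rho_\pm\bigl(\la\CR_\pm X_\pm f,g'\ra
+\la\CR_\pm X_\pm f',g\ra+2\la\CR_\pm g,g'\ra\bigr).
\]
It remains to show that $\CR_\pm:H^{-1/2}\to H^{1/2}$ is bounded. Omit the
signs. We have $X^*=-X-\dv U$, and $\dv U$ is a bounded multiplier on
$H^{\pm1/2}$. So it suffices to show that
\[
I=\la X\CP g,g'\ra+\la X\CP g',g\ra
\quad\text{satisfies}\quad |I|\le C|g|_{-\frac12}|g'|_{-\frac12}.
\]
This is clear if $g$ or $g'$ is constant, so let $g,g'\in H_0^{1/2}$, and
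let $u,u'$ be the corresponding solutions of \eqref{E:neu}. Let $Z$ be the
field $U+(U\cdot\nabla\eta)\p_r$, cut off away from $S_t$. It is bounded in
$C^1$ and tangent to $S_t$, and $Z\cdot\nabla u=X\CP g$ there. By
\eqref{E:neu} and one integration by parts,
\begin{align*}
I&=\int_{\Omega_t}\nabla(Z\cdot\nabla u)\cdot\nabla u'
+\nabla u\cdot\nabla(Z\cdot\nabla u')\,dx\\
&=\int_{\Omega_t}\bigl(DZ+(DZ)^*-\nabla\cdot Z\bigr)
\nabla u\cdot\nabla u'\,dx .
\end{align*}
This is Rellich's identity. Its right side is at most
$C|\nabla u|_{L^2}|\nabla u'|_{L^2}$, which is the required bound.
\end{proof}

\section{Main Results}

\noindent{\bf The energies and the theorem.} Multiplying (E) by $v$ shows
that $E_0=\frac12\int\rho|v|^2dx+\int_{S_t}dS$ is conserved. We take the
higher energy of \cite{SZ2} in the explicit boundary form given there.

\begin{defi}
With the operators shared evenly between the two factors in each integral,
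set
\begin{align*}
E={}&\frac12\int_{S_t}v^\perp(-\Delta_{S_t}\bar\CN)^{k-1}
(-\Delta_{S_t})v^\perp\,dS\\
&+\frac12\int_{S_t}\kappa\,\bar\CN(-\Delta_{S_t}\bar\CN)^{k-1}\kappa\,dS
+|\omega|_{H^{s-1}(\RR^n\smallsetminus S_t)}^2 .
\end{align*}
\end{defi}

\begin{defi}
For $\delta>0$, let $\Lambda_0$ be the set of hypersurfaces $F(S_0)$, where
$F$ is a diffeomorphism onto its image and
$|F-\mathrm{id}|_{H^{s-\frac12}(S_0)}<\delta$.
\end{defi}

\begin{proposition}\label{P:energy}
Under \eqref{E:H0}, with a constant independent of $A$,
\[
C_0^{-1}E\le1+|\eta|_{s+1}^2+|v|_{H^s}^2\le C_0(1+E+E_0).
\]
\end{proposition}

\begin{theorem}\label{T:energy}
Let $s=\frac32k>\frac n2+1$, $S_0\in H^{s+1}$, and $\delta,R>0$. There are
$L,C,t^*>0$, depending only on $n$, $k$, $\rho_\pm$, $S_0$, $\delta$ and
$R$, with the following property. Every solution on $[0,T)$ that starts
from $S_0$ with $|v(0)|_{H^s}\le R$ satisfies, for $t\le t^*$ and $t<T$,
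\begin{gather*}
S_t\in\Lambda_0,\qquad
|\kappa|_{H^{s-1}(S_t)}+|v|_{H^s(\RR^n\smallsetminus S_t)}\le L,\\
|E(t)-E(0)|\le Ct^{1/6}\le1 .
\end{gather*}
\end{theorem}

Since $E\ge0$, this contains the inequality of \cite[Theorem 4.1]{SZ2},
\[
E(t)\le2E(0)+C_1+\int_0^tP\bigl(E_0,E(t')\bigr)\,dt',
\]
with $C_1=1$ and any polynomial $P$ with positive coefficients. The order
of the quantifiers deserves a comment. We choose $L$ after the size $R$ of
the initial velocity. The statement in \cite{SZ2} has to be read in the
same way, since the bound on $\kappa$ there also comes from the initial
energy.

The proofs use two lemmas. The first is Kato's argument. It uses only
\eqref{E:sys} and Lemma \ref{L:J}.

\begin{lemma}\label{L:kato}
Let $z=J^mw$. Then $Q(z,z)$ is Lipschitz.
\end{lemma}

\begin{proof}
The function $u=J^{m-1}w$ is bounded in $\CY^1$ and Lipschitz in $\CY^0$.
Hence it is weakly continuous in $\CY^1$, and $z=Ju$ is weakly continuous
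in $\CY^0$. Since $J^{m-1}:\CY^m\to\CY^1$ is Lipschitz, \eqref{E:sys} gives
$u_t=z+O(\CY^1)$. For small $\tau>0$ put
\[
z_\tau(t)=\frac1\tau\int_t^{t+\tau}z\,dt'
=\frac{u(t+\tau)-u(t)}\tau+O(\CY^1).
\]
Then $z_\tau(t)\in\CY^1$ and, uniformly in $\tau$,
\[
\p_tz_\tau=J(t)\frac{u(t+\tau)-u(t)}\tau+\frac{J(t+\tau)-J(t)}\tau u(t+\tau)
=J(t)z_\tau+O(\CY^0).
\]
By Lemma \ref{L:J}, $|\frac d{dt}Q(z_\tau,z_{\tau'})|\le C$, uniformly in
$\tau$ and $\tau'$. For every $t$ we have $z_\tau(t)\rightharpoonup z(t)$
in $\CY^0$ as $\tau\to0$. Let first $\tau'\to0$ and then $\tau\to0$.
\end{proof}

The second lemma says that $E$ is the same expression with the lower order
terms left out. Define
\begin{gather*}
\hat J(f,g)=(g,-M^{-1}\hat\CL f),\qquad
\hat Q\bigl((f,g),(f',g')\bigr)=\la Mg,g'\ra+\la\hat\CL f,f'\ra,\\
\hat w=(h,-M^{-1}\kappa),\qquad \hat z=\hat J^m\hat w .
\end{gather*}

\begin{lemma}\label{L:E}
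We have $E=\frac12\hat Q(\hat z,\hat z)+|\omega|_{H^{s-1}}^2$. Moreover,
$\hat Q(\hat z,\hat z)$ is comparable, with constants $C_0$, to
$|h|_{s-\frac12}^2+|\kappa-\bar\kappa|_{s-1}^2$, where $\bar\kappa$ is the
mean of $\kappa$.
\end{lemma}

\begin{proof}
The operator $\hat J$ is skew for $\hat Q$, and $-\hat J^2$ acts on each
component as $M^{-1}\hat\CL$. Hence
\[
\hat Q(\hat z,\hat z)=\la(\hat\CL M^{-1})^m\hat\CL h,h\ra
+\la M^{-1}(\hat\CL M^{-1})^m\kappa,\kappa\ra .
\]
The identity follows from $M^{-1}=\gamma\bar\CN$,
$\hat\CL=-\Delta_{S_t}\gamma^{-1}$, $h=\gamma v^\perp$ and
$dS=\gamma\,d\mu$.

If $f\in H_0^1$, then $f/\gamma$ has mean zero on $S_t$. By Poincar\'e's
inequality, $\la\hat\CL f,f\ra=\int|\nabla^\top(f/\gamma)|^2dS$ is
comparable to $|f|_1^2$. So $\hat Q$ is comparable to $\|\cdot\|_0^2$.
Next let $0\le\sigma\le s-\frac52$. By \eqref{E:Lhat}, \eqref{E:H0} and
\eqref{E:prod}, the operator $\hat\CL+\alpha:\nabla^2$ maps
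$H^{\sigma+\frac32}$ to $H^\sigma$ with norm at most $C_0$. By
\eqref{E:ellG} and the coercivity just shown, $\hat\CL$ is then bounded
above and below from $H_0^{\sigma+2}$ to $H^\sigma/\RR$. With Lemma
\ref{L:P}, it follows that $\hat J:\CY^j\to\CY^{j-1}$ is bounded above and
below for $1\le j\le m$, with constants $C_0$. So $\hat Q(\hat z,\hat z)$
is comparable to $\|\hat w\|_m^2$, and Lemma \ref{L:P} finishes the proof.
\end{proof}

\noindent{\bf Proof of Proposition \ref{P:energy}.} The first inequality
follows from Lemma \ref{L:E}, \eqref{E:h} and \eqref{E:kappa}. For the
second, note that $|\bar\kappa|\le C_0$. Then \eqref{E:kappa},
\eqref{E:ellG} and Lemma \ref{L:E} give $|\eta|_{s+1}^2\le C_0(1+E)$.

To estimate $v$, work in either $\Omega_t^\pm$ and put
$G=E^{1/2}+|v|_{H^{s-1}}$. Extend $N$ to a field $\nu$ with
$|\nu|_{H^s(\RR^n)}\le C_0$, and let $\psi=v\cdot\nu$. Since
$\Delta v^i=\p_j(\p_jv^i-\p_iv^j)$, both $\Delta v$ and
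\[
\Delta\psi=\nu\cdot\Delta v+2Dv:D\nu+v\cdot\Delta\nu
\]
have $H^{s-2}$ norm at most $C_0G$. The trace of $\psi$ is $h/\gamma$. So
the Dirichlet estimate with $\sigma=s-1$ gives
$|\nabla\psi|_{H^{s-1}}\le C_0G$. Now
\[
\nu^j\p_jv^i=\p_i\psi-v^j\p_i\nu^j+\nu^j(\p_jv^i-\p_iv^j),
\]
and taking traces gives $|\nabla_Nv|_{s-\frac32}\le C_0G$. The Neumann
estimate yields $|v|_{H^s}\le C_0G$. Finally, interpolate $H^{s-1}$ between
$H^s$ and $L^2$, and use $|v|_{L^2}^2\le C_0E_0$. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{T:energy}.} We first show that, under
\eqref{E:H0} and \eqref{E:H1},
\begin{equation}\label{E:main}
|E(t)-E(t')|\le C\tau^{1/6},\qquad \tau=|t-t'|\le1 .
\end{equation}

\medskip
\noindent{\it Evolution of the curl.} In each fluid,
$\D_t\omega=-(Dv)^*\omega-\omega Dv$. Extend $v_\pm$ to $\RR^n$, bounded in
$H^s$, and solve this linear equation on $\RR^n$, starting at time $t'$
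from the extension of $\omega_\pm$ of least norm. Since $s-1>\frac n2$, the
standard transport estimate \cite[Chapter 3]{BCD} shows that the $H^{s-1}$
norm grows at most by a factor $e^{C\tau}$. By uniqueness along particle
paths, the solution extends $\omega_\pm(t)$. Thus
$|\omega(t)|_{H^{s-1}}\le e^{C\tau}|\omega(t')|_{H^{s-1}}$. The same holds
with $t$ and $t'$ exchanged, so $|\omega|_{H^{s-1}}^2$ is Lipschitz.

\medskip
\noindent{\it Comparison of the two energies.} By Lemmas \ref{L:kato} and
\ref{L:E}, it remains to bound the increment of
\begin{equation}\label{E:diff}
Q(z,z)-\hat Q(\hat z,\hat z)=Q(e,z+\hat z)+(Q-\hat Q)(\hat z,\hat z),
\qquad e=z-\hat z .
\end{equation}
The point is that each term has half a derivative to spare, which is
$\frac13$ in the scale $\CY^j$. Indeed, $B$ has order zero, and
\[
K-\hat\CL=\frac{\CL\gamma}\gamma+\sum_\pm\rho_\pm\CP_\pm X_\pm^2
\]
maps $H^\sigma$ to $H^{\sigma-\frac32}$ for $2\le\sigma\le s-\frac12$.
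Lemma \ref{L:P} and \eqref{E:prod} therefore show that the following are
bounded:
\begin{gather*}
J,\hat J:\CY^j\to\CY^{j-1}\quad\text{and}\quad
J-\hat J:\CY^j\to\CY^{j-\frac23}\qquad(\tfrac23\le j\le m),\\
Q\ \text{ on }\ \CY^{\frac13}\times\CY^{-\frac13},\qquad
Q-\hat Q\ \text{ on }\ \CY^0\times\CY^{-\frac13}.
\end{gather*}
By \eqref{E:xi},
$\hat J(w-\hat w)=(\xi+M^{-1}\kappa,0)=O(\CY^{m-\frac23})$. Hence
\[
e=\sum_{i=0}^{m-1}J^i(J-\hat J)\hat J^{m-1-i}w+\hat J^m(w-\hat w)
=O(\CY^{\frac13}).
\]

Write $[\,\cdot\,]$ for the increment between $t'$ and $t$. The
coefficients of $\hat\CL$ depend smoothly on $\eta\in H^{s+\frac12}$. So by
\eqref{E:holder} and Lemmas \ref{L:P} and \ref{L:J}, the increments of $J$
and $\hat J$ from $\CY^j$ to $\CY^{j-1}$, $1\le j\le m$, and those of $Q$
and $\hat Q$ on $\CY^0$, are at most $C\tau^{1/3}$. Both $w$ and $\hat w$
are bounded in $\CY^m$ and Lipschitz in $\CY^{m-1}$, so their increments in
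$\CY^{m-\frac13}$ are at most $C\tau^{1/3}$. Therefore
\[
\|[z]\|_{-\frac13}+\|[\hat z]\|_{-\frac13}\le C\tau^{1/3},\qquad
\|[e]\|_0\le C\|[e]\|_{\frac13}^{1/2}\|[e]\|_{-\frac13}^{1/2}
\le C\tau^{1/6}.
\]
Now change one factor at a time on the right side of \eqref{E:diff}. Its
increment is at most
\[
C\Bigl(\tau^{1/3}+\|[e]\|_0+\|e\|_{\frac13}\|[z+\hat z]\|_{-\frac13}
+\|[\hat z]\|_{-\frac13}\Bigr)\le C\tau^{1/6}.
\]
This proves \eqref{E:main}.

\medskip
\noindent{\it Closing the estimates.} The interface is carried by the $C^1$
flow of an extension of $v_+$. So it remains a graph over $\Gamma$ as long
as \eqref{E:H0} holds, and slightly longer. On compact time intervals where
it is a graph, \eqref{E:H1} holds with some finite $A$. Hence $\eta$ is
continuous in $H^{s+\frac12}$ by \eqref{E:holder}, and $E$ is continuous
while \eqref{E:H0} holds, by \eqref{E:main}.

Let $[0,T_1)\subset[0,T)$ be the largest interval on which \eqref{E:H0} and
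$E\le E(0)+1$ hold. Then $T_1>0$. By Proposition \ref{P:energy} and the
conservation of $E_0$, the bound \eqref{E:H1} holds on $[0,T_1)$ with an
$A$ that depends only on $S_0$ and $R$. With this $A$, for
$t<\min(T_1,1)$,
\[
|\eta(t)-\eta_0|_{s+\frac12}\le Ct^{1/3},\qquad |E(t)-E(0)|\le Ct^{1/6}.
\]
Choose $t^*<1$ so small that, for $t\le t^*$, both right sides are at most
$\frac12$ and the first inequality implies
$|\eta(t)-\eta_0|_{L^\infty}\le r_0/16$. If $T_1\le t^*$ and $T_1<T$, then
all the inequalities defining $T_1$ are strict at time $T_1$, and they
persist beyond it. This contradicts maximality. So $T_1>t^*$ or $T_1=T$.

The bound $L$ now follows from \eqref{E:H1} and \eqref{E:kappa}. Finally,
by \eqref{E:h}, the map $F:(y,\eta_0(y))\mapsto(y,\eta(t,y))$ satisfies
$|F-\mathrm{id}|_{H^{s-\frac12}(S_0)}\le Ct$. After decreasing $t^*$ so
that $Ct^*<\delta$, we have $S_t\in\Lambda_0$. \hfill$\square$

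\bigskip
\noindent{\bf Notation}

\smallskip
\noindent
$\Gamma$, $\mu$, $(y,r)$: the reference surface, its measure, and the
collar coordinates.\\
$\eta$, $h=\eta_t$, $\gamma=dS/d\mu$: the height, its velocity, and the
area element.\\
$U_\pm$, $X_\pm=U_\pm\cdot\nabla$: the $y$-components of $v_\pm$ and the
derivatives along them.\\
$\CN_\pm$, $\CP_\pm$: the Dirichlet--Neumann and Neumann--Dirichlet
operators.\\
$M=\rho_+\CP_++\rho_-\CP_-$: the inverse of $\gamma\bar\CN$.\\
$\CL$: the principal part of the linearized mean curvature.\\
$\xi$: the acceleration $h_t$ up to a smoother term, see \eqref{E:ht}.\\
$J$, $Q$, $\CY^j$: the generator of \eqref{E:sys}, its energy, and its
scale of spaces.\\
$\hat J$, $\hat Q$: the capillary parts of $J$ and $Q$.\\
$C_0$, $C$: constants that are, respectively, independent of and dependent
on $A$.

\begin{thebibliography}{99}

\bibitem{Am} D. M. Ambrose, \emph{Well-posedness of vortex sheets with
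surface tension}, SIAM J. Math. Anal. 35 (2003), 211--244.

\bibitem{AM} D. M. Ambrose and N. Masmoudi, \emph{Well-posedness of 3D
vortex sheets with surface tension}, Commun. Math. Sci. 5 (2007), 391--430.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier
Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BG} K. Beyer and M. G\"unther, \emph{On the Cauchy problem for a
capillary drop. I. Irrotational motion}, Math. Methods Appl. Sci. 21
(1998), 1149--1183.

\bibitem{CCS} C.-H. A. Cheng, D. Coutand and S. Shkoller, \emph{On the
motion of vortex sheets with surface tension in three-dimensional Euler
equations with vorticity}, Comm. Pure Appl. Math. 61 (2008), 1715--1752.

\bibitem{CS} D. Coutand and S. Shkoller, \emph{Well-posedness of the
free-surface incompressible Euler equations with or without surface
tension}, J. Amer. Math. Soc. 20 (2007), 829--930.

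\bibitem{DE} M. M. Disconzi and D. G. Ebin, \emph{The free boundary Euler
equations with large surface tension}, arXiv:1506.02094.

\bibitem{Ka} T. Kato, \emph{Integration of the equation of evolution in a
Banach space}, J. Math. Soc. Japan 5 (1953), 208--234.

\bibitem{La1} D. Lannes, \emph{A stability criterion for two-fluid
interfaces and applications}, Arch. Ration. Mech. Anal. 208 (2013),
481--567.

\bibitem{La2} D. Lannes, \emph{The Water Waves Problem: Mathematical
Analysis and Asymptotics}, Amer. Math. Soc., 2013.

\bibitem{LL} C. Li and H. Li, \emph{Well-posedness of the free boundary
problem in incompressible MHD with surface tension}, arXiv:2104.14136.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary
Value Problems and Applications I}, Springer, 1972.

\bibitem{LX} S. Liu and Z. Xin, \emph{Local well-posedness of the
incompressible current-vortex sheet problems}, arXiv:2309.03534.

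\bibitem{Mc} W. McLean, \emph{Strongly Elliptic Systems and Boundary
Integral Equations}, Cambridge Univ. Press, 2000.

\bibitem{Pu} F. Pusateri, \emph{On the limit as the surface tension and
density ratio tend to zero for the two-phase Euler equations},
arXiv:0912.3296.

\bibitem{Re} F. Rellich, \emph{Darstellung der Eigenwerte von
$\Delta u+\lambda u=0$ durch ein Randintegral}, Math. Z. 46 (1940),
635--636.

\bibitem{RT} F. Rousset and N. Tzvetkov, \emph{Transverse instability of
the line solitary water-waves}, Invent. Math. 184 (2011), 257--388.

\bibitem{Sc} B. Schweizer, \emph{On the three-dimensional Euler equations
with a free boundary subject to surface tension}, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire 22 (2005), 753--781.

\bibitem{SZ1} J. Shatah and C. Zeng, \emph{Geometry and a priori estimates
for free boundary problems of the Euler equation}, Comm. Pure Appl. Math.
61 (2008), 698--744.

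\bibitem{SZ2} J. Shatah and C. Zeng, \emph{A priori estimates for fluid
interface problems}, Comm. Pure Appl. Math. 61 (2008), 848--876;
arXiv:math/0609542.

\bibitem{SZ3} J. Shatah and C. Zeng, \emph{Local well-posedness for fluid
interface problems}, Arch. Ration. Mech. Anal. 199 (2011), 653--705.

\end{thebibliography}

\end{document}
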